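\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\gain}{gain}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{3-Flows with Few Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
DeVos, McDonald, Pivotto, Rollov\'a and \v{S}\'amal proved that every 3-edge-connected graph has a 3-flow which is nonzero on at least $\frac56$ of its edges. We prove that every 2-edge-connected graph on $n$ vertices has a 3-flow with at most $\frac{n-1}{3}$ zeros. For 3-edge-connected graphs, the two bounds together are sharp at every edge density. We also raise the ratio $\frac56$ to $\frac78$ for large girth, to $\frac9{10}$ for edge-connectivity 4, and to $\frac{13}{14}$ for edge-connectivity 5. The same authors conjectured that $\frac56$ holds for all 2-edge-connected graphs. We prove this for graphs with no Petersen minor and for subdivisions of highly cyclically connected cubic graphs, and we obtain $\frac{49}{60}$ in general.
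\end{abstract}

\section{Introduction}

Graphs are finite and may have loops and parallel edges. Each carries an orientation, which we change when convenient. We write $n$ and $m$ for the numbers of vertices and edges of $G$. The \emph{boundary} of a function $\phi$ from $E(G)$ to an abelian group is
\[ \partial\phi(v)=\sum_{e\in\delta^+(v)}\phi(e)-\sum_{e\in\delta^-(v)}\phi(e), \]
and $\phi$ is a \emph{flow} if $\partial\phi=0$. A \emph{3-flow} is an integer flow with values in $\{0,\pm1,\pm2\}$. The edges with $\phi(e)=0$ are the \emph{zeros} of $\phi$, and the others form its \emph{support} $\supp(\phi)$. By a theorem of Tutte~\cite{Tutte}, every $\Z_3$-flow has the same support as some 3-flow, so our proofs will construct $\Z_3$-flows.

Tutte's 3-Flow Conjecture asserts that 4-edge-connected graphs have 3-flows without zeros. This is known for 6-edge-connected graphs~\cite{LTWZ}. At lower connectivity one asks how few zeros suffice, and the basic result is the following. A function $\mu:V(G)\to\Z_3$ is \emph{zero-sum} if its values add up to $0$.

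\begin{theorem}[DeVos, McDonald, Pivotto, Rollov\'a, \v{S}\'amal~\cite{DMPRS}]\label{old}
For every 3-edge-connected graph $G$ and zero-sum $\mu$, some $\phi:E(G)\to\Z_3$ with $\partial\phi=\mu$ has at most $m/6$ zeros. In particular, $G$ has a 3-flow whose support has size at least $\frac56m$.
\end{theorem}

Our first theorem bounds the number of zeros by the number of vertices. For flows it needs only 2-edge-connectivity.

\begin{theorem}\label{vertices}
Every 2-edge-connected graph has a 3-flow with at most $\frac{n-1}{3}$ zeros. If $G$ is 3-edge-connected, then for every zero-sum $\mu$ some $\phi:E(G)\to\Z_3$ with $\partial\phi=\mu$ has at most $\frac{n-1}{3}$ zeros.
\end{theorem}

This bound is smaller than that of Theorem~\ref{old} whenever $m>2n-2$, and no further improvement in terms of $n$ and $m$ is possible, in the following sense.

\begin{corollary}
Every 3-edge-connected graph has a 3-flow with at most
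\[ t=\min\Big\{\frac m6,\ \frac{n-1}3\Big\} \]
zeros. This is best possible for every pair $(n,m)$ such that $m\ge\frac32n$ and $t$ is an integer greater than $2$.
\end{corollary}

The examples are the unions of tripods from~\cite{DMPRS}. Take a 3-edge-connected cubic bipartite graph with $t$ vertices on each side (a prism or a M\"obius ladder), and replace each vertex on one side by a triangle. Every triangle forms a \emph{tripod} with the three edges leaving it. The $t$ tripods are edge-disjoint, and each contains a zero because $K_4$ has no nowhere-zero 3-flow. Identifying vertices on the other side gives every $n$ from $3t+1$ to $4t$, and adding loops gives every $m\ge6t$.

These graphs have many triangles and many 3-edge-cuts. Our next theorem improves the ratio $\frac56$ when short cycles or small cuts are absent.

\begin{theorem}\label{better}
There is a constant $k_0$ such that every 3-edge-connected graph $G$ has a 3-flow $\phi$ with
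\begin{enumerate}
\item[(a)] $|\supp(\phi)|\ge\frac78m$ if $G$ has girth at least $k_0$,
\item[(b)] $|\supp(\phi)|\ge\frac9{10}m$ if $G$ is 4-edge-connected,
\item[(c)] $|\supp(\phi)|\ge\frac{13}{14}m$ if $G$ is 5-edge-connected.
\end{enumerate}
Part (c) also holds for $\Z_3$-valued functions with any prescribed zero-sum boundary.
\end{theorem}

The main question left open in~\cite{DMPRS} is whether the connectivity assumption can be weakened.

\begin{conjecture}[\cite{DMPRS}]\label{conj}
The ratio $\frac56$ can be attained by a 3-flow in every 2-edge-connected graph.
\end{conjecture}

Tarsi proved the ratio $\frac45$ (see~\cite{DMPRS}), and Mattiolo~\cite{Mattiolo} proved the conjecture for graphs with a nowhere-zero 4-flow. Theorem~\ref{vertices} proves it when $m\ge2n-2$. We do not settle the conjecture in general. We prove it for two further classes, and we halve the gap left by Tarsi's bound.

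\begin{theorem}\label{two}
There is a constant $k_0$ such that every 2-edge-connected graph $G$ has a 3-flow $\phi$ with
\begin{enumerate}
\item[(a)] $|\supp(\phi)|\ge\frac78m$ if $G$ is a subdivision of a cubic graph whose girth and cyclic edge-connectivity are at least $k_0$,
\item[(b)] $|\supp(\phi)|\ge\frac56m$ if $G$ has no Petersen minor,
\item[(c)] $|\supp(\phi)|\ge\frac{49}{60}m$ in all cases.
\end{enumerate}
\end{theorem}

Part (b) is sharp for $K_4$. It would also follow from Mattiolo's theorem together with Tutte's 4-Flow Conjecture, which is open.

In the notation of~\cite{DMPRS}, $h(t,3)$ is the largest support ratio that a 3-flow can be guaranteed to reach in a $t$-edge-connected graph. We improve the lower bound for each value of $t$ where it is unknown.
\begin{center}
\begin{tabular}{l|ccccc}
$t$ & 2 & 3 & 4 & 5 & 6\\ \hline
from \cite{DMPRS,LTWZ} & $4/5$ & $5/6$ & $5/6$ & $5/6$ & $1$\\
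this paper & $49/60$ & & $9/10$ & $13/14$ &
\end{tabular}
\end{center}

After some preparation in Section~\ref{sec:setup}, Sections~\ref{sec:cost}--\ref{sec:girth} can be read independently. None of them uses Theorem~\ref{old}.

\section{Setup}\label{sec:setup}

For $X\subseteq V(G)$, let $\delta(X)$ be the set of edges with exactly one end in $X$, and let $d(X)=|\delta(X)|$. A \emph{$j$-cut} is such a set of size $j$. We regard one-vertex graphs as 3-edge-connected. We often use the fact that on a connected graph every zero-sum function is a boundary.

\begin{observation}\label{cuts}
In a 3-edge-connected graph, distinct 3-cuts $\delta(X)$ and $\delta(Y)$ share at most one edge, and one of the sets $X\cap Y$, $X\setminus Y$, $Y\setminus X$, $V\setminus(X\cup Y)$ is empty.
\end{observation}

\begin{proof}
The symmetric difference of the cuts is a cut, which gives the first claim. If all four sets are nonempty, submodularity shows that each has $d=3$. This contradicts $d(X)\equiv d(X\cap Y)+d(X\setminus Y)\pmod2$.
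\end{proof}

\begin{lemma}\label{cubic}
Every loopless 3-edge-connected graph $G$ with $n\ge2$ arises from a 3-edge-connected cubic graph $H$ by contracting a forest. The graph $H$ has at most $2m$ vertices, and its girth is at least that of $G$.
\end{lemma}

\begin{proof}
Let $v$ have degree at least $4$. By Observation~\ref{cuts}, the maximal sets $X$ with $v\notin X$ and $d(X)=3$ are disjoint. The edges at $v$ cannot all enter one of these sets, so two of them, say $e$ and $f$, lie in no common 3-cut. Move their ends from $v$ to a new vertex $v'$ and add the edge $vv'$. For nonempty $X\subseteq V\setminus\{v\}$, the cut around $X\cup\{v'\}$ has size $d(X)+3-2|\delta(X)\cap\{e,f\}|\ge3$, so the new graph is 3-edge-connected. Repeating this gives a cubic graph on $\sum_v(\deg(v)-2)$ vertices, and no step decreases the girth.
\end{proof}

For $w:E(G)\to\mathbb{R}_{\ge0}$, let $z_w(G)$ be the least total weight of the zeros of a $\Z_3$-flow. The two edges of a 2-cut vanish together in every flow, so we may contract one and add its weight to the other. Loops may be deleted. Thus, to prove $z_w(G)\le c\,w(E(G))$ for a 2-edge-connected graph, it suffices to prove it for all weightings of its loopless 3-edge-connected minors. Giving the forest in Lemma~\ref{cubic} weight zero reduces the general problem further, to cubic graphs.

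\section{Cost Functions}\label{sec:cost}

In this section we prove Theorem~\ref{vertices}. Its first assertion is the flow counterpart of a bound of Andersen, Grant and Linial~\cite{AGL} on 3-colourable subgraphs, which gives the planar case by duality. As in~\cite{DMPRS}, we fix the value of an edge inside a minimal 3-cut and measure the gain over the average. We compare this gain with the cycle rank $r(G)=m-n+1$, which is unchanged when a non-loop edge is contracted.

Let every edge $e$ carry a \emph{cost function} $c_e:\Z_3\to\Z$. Put
\[ \gain_e(a)=\sum_{b\in\Z_3}\big(c_e(b)-c_e(a)\big),\qquad \gain(\phi)=\sum_e\gain_e(\phi(e)). \]
Call $e$ \emph{flat} if $c_e$ is constant. The following operations preserve the maximum gain of a flow.
\begin{itemize}
\item \emph{Merging} a 2-cut $\{f,f'\}$. Orient it so that all flows agree on $f$ and $f'$, contract $f'$, and replace $c_f$ by $c_f+c_{f'}$. This preserves $r$.
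\item \emph{Discarding} a flat edge. If it is not a loop we contract it, which preserves $r$. If it is a loop we delete it, which lowers $r$ by one.
\end{itemize}

\begin{lemma}\label{workhorse}
A 3-edge-connected graph $G$ with no flat edge has a $\Z_3$-flow $\phi$ with $\gain(\phi)\ge r(G)$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. First we find an edge $e$ such that either
\begin{enumerate}
\item[(i)] $e$ lies in at most one 3-cut, or
\item[(ii)] $G$ is simple, and $e$ lies in exactly two 3-cuts, namely those around its ends.
\end{enumerate}
Suppose no edge satisfies (i). Then $G$ has a 3-cut, and $G$ is simple by Observation~\ref{cuts}. Choose a minimal set $X$ with $d(X)=3$ and $|X|\ge2$. It spans some edge $e$. By Observation~\ref{cuts}, a 3-cut containing $e$ has a side properly contained in $X$, and this side must be a single vertex. So (ii) holds.

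Fix $a\in\Z_3$ and a flow $\psi$ with $\psi(e)=a$. The flows with value $a$ on $e$ are the sums of $\psi$ and a flow of $G-e$. Accordingly, give each edge $f$ of $G-e$ the cost function $x\mapsto c_f(x+\psi(f))$. The graph $G-e$ is 2-edge-connected, and its 2-cuts are the sets $D\setminus\{e\}$, where $D$ is a 3-cut containing $e$. These sets are disjoint. Merging them gives a 3-edge-connected graph $G_a$ with $r(G_a)=r(G)-1$, in which only merged edges can be flat.

Each merged edge is flat for at most one value of $a$. Indeed, up to translation its cost function is $c_f(x)+c_{f'}(x+\varepsilon a)$, for a fixed sign $\varepsilon$. If this is constant for both $a$ and $a'\ne a$, then so is $c_{f'}(x+\varepsilon a)-c_{f'}(x+\varepsilon a')$. The last constant is zero, as we see by summing over $x$. Then $f'$ is flat, a contradiction.

In case (i) there is at most one merged edge. In case (ii) there are two, obtained by suppressing the ends of $e$, and neither is a loop since $G$ is simple. So the flat edges of $G_a$ contain at most one cycle, and they contain one only if all merged edges are flat. Call $a$ \emph{bad} if they contain a cycle. At most one value is bad. Discarding the flat edges and applying induction, we obtain a flow of $G$ with gain at least
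\[ \gain_e(a)+r(G)-2 \ \text{ if $a$ is bad},\qquad \gain_e(a)+r(G)-1\ \text{ otherwise}. \]
If $c_e$ has a unique minimizer $a$, then $\gain_e(a)\ge2$ and we are done. Otherwise it has two minimizers, both with gain at least $1$, and we take one which is not bad.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vertices}]
Let each $c_e$ be the indicator function of $0$, so that a flow with $z$ zeros has gain $m-3z$. Merge 2-cuts until the graph is 3-edge-connected. All cost functions remain positive multiples of this indicator, so no edge is flat. Lemma~\ref{workhorse} gives $m-3z\ge m-n+1$, as required.

For the second assertion, choose $\psi$ with $\partial\psi=\mu$, let $c_e$ be the indicator function of $-\psi(e)$, and add $\psi$ to the flow given by the lemma.
\end{proof}

\section{Joins and Rounding}

Here we prove Theorem~\ref{better}(b) and Theorem~\ref{two}(b),(c). A \emph{join} is a set $J\subseteq E(G)$ such that all degrees in $G-J$ are even. We use the following consequence of the theorem of Edmonds and Johnson~\cite{EJ}: if every cut of odd size has at least $k$ edges, then for every $w\ge0$ some join satisfies $w(J)\le w(E(G))/k$.

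\subsection{Excluding the Petersen Graph}

\begin{theorem}[Alspach, Goddyn, Zhang~\cite{AGZ}]\label{agz}
Let $G$ have no Petersen minor, and let $p:E(G)\to\Z_{\ge0}$. Suppose that for every cut $D$ the sum $p(D)$ is even and $p(e)\le p(D)/2$ for all $e\in D$. Then there is a list of cycles which covers each edge $e$ exactly $p(e)$ times.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{two}(b)]
We may assume that $G$ is 3-edge-connected and carries weights $w$. Choose a join $J$ with $w(J)\le w(E(G))/3$. Theorem~\ref{agz} applies with $p=2$ on $J$ and $p=1$ elsewhere. Send one unit around each cycle of the list, choosing the directions independently at random. Edges outside $J$ are never zero, and each edge of $J$ is zero with probability $\frac12$. Hence $z_w(G)\le w(E(G))/6$.
\end{proof}

\subsection{Real Flows}

Define $\tau(x)=\max\{0,1-\dist(x,3\Z)\}$ for real $x$. This is the piecewise linear interpolation of the indicator function of $3\Z$ on the integers.

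\begin{lemma}\label{round}
If $f:E(G)\to\mathbb{R}$ satisfies $\partial f(v)\in3\Z$ for all $v$, then
$z_w(G)\le\sum_e w(e)\tau(f(e))$.
\end{lemma}

\begin{proof}
The polytope $\{g:\partial g=\partial f,\ \lfloor f\rfloor\le g\le\lceil f\rceil\}$ is integral, by total unimodularity. So $f$ is the expectation of a random integer point $g$ of this polytope. Modulo $3$, $g$ is a flow which vanishes on $e$ with probability $\tau(f(e))$.
\end{proof}

We will perturb $f$ to move it away from $3\Z$ on a chosen set of edges. The perturbation adapts the two-tree argument in Jaeger's proof of his 4-Flow Theorem~\cite{Jaeger}.

\begin{lemma}\label{route}
Let $H$ be 4-edge-connected and let $J\subseteq E(H)$. There is a random integer flow $g$ with $\mathbb{E}g=0$ such that $|g(e)|\le1$ for $e\notin J$, while $|g(e)|\le2$ and $\mathbb{E}|g(e)|=1$ for $e\in J$.
\end{lemma}

\begin{proof}
By the theorem of Nash-Williams and Tutte~\cite{NW}, $H$ has edge-disjoint spanning trees $T_1,T_2$. Let $D_i$ be the symmetric difference of the fundamental cycles, with respect to $T_i$, of the edges in $J\setminus T_i$. Then $J\setminus T_i\subseteq D_i\subseteq J\cup T_i$. So each edge of $J$ lies in at least one of $D_1,D_2$, and each other edge lies in at most one. Let $g_i$ be a flow with values $\pm1$ on $D_i$ and $0$ elsewhere, and take $g=\pm g_1\pm g_2$ with independent uniform signs.
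\end{proof}

\begin{proof}[Proof of Theorem~\ref{better}(b)]
Odd cuts have at least five edges, so there is a join $J$ with $|J|\le m/5$. Take $g$ from Lemma~\ref{route} and put $f=\frac32\mathbf{1}_{E\setminus J}+\frac12g$. All degrees of $G-J$ are even, so $\partial f$ takes values in $3\Z$. Outside $J$ we have $f\in[1,2]$ and $\tau(f)=0$. On $J$ we have $\tau(f)=1-|g|/2$, with expectation $\frac12$. By Lemma~\ref{round}, some flow has at most $m/10$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(c)]
We may assume that $G$ is cubic and 3-edge-connected, with weights $w$. We choose two random perfect matchings as Kaiser, Kr\'al' and Norine do in~\cite{KKN}. By Edmonds' theorem~\cite{Edmonds}, a nonnegative vector with sum $1$ at each vertex and sum at least $1$ on each odd cut is the expectation of a random perfect matching. Let $M_1$ contain each edge with probability $\frac13$. It meets every 3-cut at least once, and once on average, hence exactly once. Given $M_1$, we can therefore let $M_2$ contain each edge of $M_1$ with probability $\frac15$ and each other edge with probability $\frac25$. Then $M_2$ also meets every 3-cut exactly once. Put
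\[ J=M_1\cap M_2,\qquad Q=M_1\triangle M_2,\qquad N=E\setminus(M_1\cup M_2). \]
Each edge lies in $J$ with probability $\frac1{15}$ and in $Q$ with probability $\frac8{15}$.

Every 3-cut contains an edge of $N$, so doubling the edges of $N$ gives a 4-edge-connected graph. Apply Lemma~\ref{route} to this graph and $J$, and add up the values on the two copies of each edge of $N$. This gives a random flow $g$ of $G$ with mean zero, such that $|g|\le1$ on $Q$, $|g|\le2$ on $N\cup J$, and $\mathbb{E}|g|=1$ on $J$. Since $Q$ is a disjoint union of cycles, there is a flow $q$ with values $\pm1$ on $Q$ and $0$ elsewhere. Define
\[ f=\tfrac32\mathbf{1}_{E\setminus M_1}+\tfrac34q+\tfrac14g. \]
Again $\partial f$ takes values in $3\Z$. There are three kinds of edges.
\begin{itemize}
\item On $N$ we have $f\in[1,2]$, so $\tau(f)=0$.
\item On $Q$ we have $\dist(f-\frac14g,3\Z)=\frac34$. The function $\tau$ is affine within distance $\frac14$ of such a point, so $\mathbb{E}\tau(f)=\frac14$.
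\item On $J$ we have $\tau(f)=1-|g|/4$, so $\mathbb{E}\tau(f)=\frac34$.
\end{itemize}
Lemma~\ref{round} gives $z_w(G)\le\big(\frac14\cdot\frac8{15}+\frac34\cdot\frac1{15}\big)w(E)=\frac{11}{60}w(E)$.
\end{proof}

\section{Deficiency}

In this section we prove Theorem~\ref{better}(c). For a connected graph $G$, let $\zeta(G)$ be the least number such that every zero-sum $\mu$ is the boundary of a function with at most $\zeta(G)$ zeros. The graph is \emph{$\Z_3$-connected} if $\zeta(G)=0$. Write $G/X$ for the graph obtained by identifying $X$ to a vertex and deleting the edges inside $X$. If $G[X]$ is connected, we can solve the problem on $G/X$ and then on $G[X]$, so
\begin{equation}\label{add}
\zeta(G)\le\zeta(G/X)+\zeta(G[X]).
\end{equation}
A cycle of length $\ell$ has $\zeta\le\lfloor\ell/3\rfloor$, since its three functions with a given boundary have disjoint sets of zeros. We need a recent theorem of Jafari, which rests on a method of Alon, Buci\'c and Davies~\cite{ABD}.

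\begin{theorem}[{Jafari~\cite[Theorem 14]{Jafari}}]\label{jafari}
If a loopless graph has no $\Z_3$-connected subgraph on two or more vertices, then it is simple, and every set $X$ of at least three vertices spans at most $3|X|-6$ edges.
\end{theorem}

For a partition $\mathcal{P}$ of $V(G)$, let $e(\mathcal{P})$ count the edges between different parts. The \emph{deficiency} of $G$ is
\[ \df(G)=\max_{\mathcal{P}}\big(3(|\mathcal{P}|-1)-e(\mathcal{P})\big). \]
It does not increase under contraction. Contracting $\Z_3$-connected subgraphs for as long as possible, we deduce from Theorem~\ref{jafari} that
\begin{equation}\label{small}
\zeta(G)=0\quad\text{if $G$ is 2-edge-connected and }\df(G)\le2.
\end{equation}

\begin{lemma}\label{deficiency}
Every 2-edge-connected graph satisfies $\zeta(G)\le\frac13\df(G)+\frac1{210}m$.
\end{lemma}

\begin{proof}
Let $G$ be a loopless counterexample with $n$ minimum. By~\eqref{add}, Theorem~\ref{jafari} applies to $G$. Thus $G$ is simple and $n\ge3$. For nonempty $X\subseteq V$, put $\rho(X)=3(|X|-1)-|E(G[X])|$. Then $\rho\ge0$, and $k=\rho(V)$ is at least $3$. The identity
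\[ 3(|\mathcal{P}|-1)-e(\mathcal{P})=\rho(V)-\sum_{Y\in\mathcal{P}}\rho(Y) \]
and its analogue for $G[X]$ show that
\begin{equation}\label{rho}
\df(G[X])=\rho(X),\qquad \df(G/X)=k-\min_{Y\supseteq X}\rho(Y).
\end{equation}

Call $X$ \emph{cyclic} if $G[X]$ contains a cycle. We claim that $\rho(X)>k$ for all cyclic $X\ne V$. Otherwise some $X\ne V$ minimizes $\rho$ among cyclic sets. If $X$ split into parts $X_1,X_2$ joined by at most one edge, then one part would be cyclic and $\rho(X)\ge\rho(X_1)+\rho(X_2)+2$, contrary to minimality. So $G[X]$ is 2-edge-connected. By~\eqref{rho} we have $\df(G[X])+\df(G/X)=k$. Both graphs satisfy the lemma, and~\eqref{add} gives a contradiction.

The graph $G$ is not a cycle, since $\lfloor\ell/3\rfloor\le(2\ell-3)/3$ for $\ell\ge3$. As $\rho(V\setminus\{v\})=k+\deg(v)-3$, the claim shows that $G-v$ is a forest whenever $\deg(v)\le3$. A vertex of degree $2$ would thus give $m\le n$ and make $G$ a cycle. So the minimum degree is at least $3$. Then every $G-v$ contains a cycle, and the minimum degree is at least $4$.

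Let $j=\lfloor k/3\rfloor\ge1$, and let $C$ be a shortest cycle, of length $\ell$. The claim and~\eqref{rho} give $\df(G/V(C))=0$. By~\eqref{add} and~\eqref{small} we get $j<\zeta(G)\le\lfloor\ell/3\rfloor$, so $\ell\ge3j+3\ge2(j+2)$. Counting the vertices within distance $j+1$ of an edge gives $n\ge3^{j+2}-1$. Since $k\le3j+2$,
\[ m=3(n-1)-k\ge3^{j+3}-3j-8\ge35(3j-1)\ge35(k-3). \]

Finally, let $X$ be the vertex set of a subpath of $C$ with $s=\lceil(k-2)/2\rceil$ edges. Every $Y\supseteq X$ has $\rho(Y)\ge2s$, because $\rho(Y)\ge k$ if $Y$ is cyclic and $\rho(Y)\ge2(|Y|-1)$ otherwise. So $\df(G/X)\le2$, and
\[ \zeta(G)\le s\le\frac{k-1}2=\frac k3+\frac{k-3}6\le\frac k3+\frac m{210}, \]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{better}(c)]
Every partition with at least two parts satisfies $e(\mathcal{P})\ge\frac52|\mathcal{P}|$, so $\df(G)\le m/5$. Lemma~\ref{deficiency} gives $\zeta(G)\le\frac m{15}+\frac m{210}=\frac m{14}$.
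\end{proof}

\section{Large Girth}\label{sec:girth}

It remains to prove the two bounds of $\frac78$. We first construct a function with few zeros whose boundary vanishes at almost every vertex, and then turn it into a flow.

\subsection{Sweeping a 2-Factor}

\begin{lemma}\label{sweep}
For every $\eta>0$, every 2-edge-connected cubic graph $H$ of sufficiently large girth has a random function $\phi:E(H)\to\Z_3$ such that $\Pr[\phi(e)=0]\le0.12$ for each edge $e$ and $\Pr[\partial\phi(v)\ne0]\le\eta$ for each vertex $v$.
\end{lemma}

\begin{proof}
Let $L\ge1/\eta$ be a large integer, and let the girth exceed $2L(2L+1)$. Choose a random perfect matching $M$ containing each edge with probability $\frac13$. Direct each cycle of $H-M$, cut its vertices into consecutive \emph{segments} of between $L$ and $2L$ vertices, and rotate this partition uniformly at random. Give the segments independent uniform \emph{times} in $\{1,\dots,L\}$. Each edge of $M$ whose ends have equal times gets a random sign as its value. All random signs are uniform and independent.

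We process the segments in order of time. Let the current one be $v_1,\dots,v_s$, and let $e_{i-1}$ be the cycle edge entering $v_i$. Call $v_i$ \emph{forced} if its matching edge already has a value, and \emph{free} otherwise. Let $\phi(e_0)$ be a random sign. For $i=1,\dots,s-1$ we arrange $\partial\phi(v_i)=0$ as follows.
\begin{enumerate}
\item If $v_i$ is forced, this equation determines $\phi(e_i)$.
\item If $v_i$ is free and $\phi(e_{i-1})\ne0$, put $\phi(e_i)=-\phi(e_{i-1})$.
\item If $v_i$ is free and $\phi(e_{i-1})=0$, put $\phi(e_i)=\pm1$. When $v_{i+1}$ is forced, take the sign for which the equation at $v_{i+1}$ gives a nonzero value on the next edge. Otherwise take a random sign.
\end{enumerate}
In rules 2 and 3 the equation at $v_i$ gives its matching edge a nonzero value. If $v_s$ is free, its matching edge gets a random sign. In the end no edge of $M$ is zero, and $\partial\phi$ can be nonzero only at last vertices of segments. So $\Pr[\partial\phi(v)\ne0]\le1/L$.

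Condition on $M$, on the segments, and on a segment $S$ having time $t$. Put $p=t/L$. The segments and the edges of $M$ form a graph in which the ball of radius $L$ around $S$ is a tree. Information passes between segments only in the direction of increasing time. Hence the value of the matching edge at a forced vertex of $S$ depends only on the random choices in the corresponding branch of this tree. Negating all signs in that branch negates the value. So the vertices of $S$ are forced independently with probability $p$, and the forced values are independent uniform signs.

Let $a_i=\Pr[\phi(e_i)=0]$ in $S$. Whether $\phi(e_i)=0$ does not depend on the vertices after $v_i$, so rule 3 is used at $v_i$ with probability $(1-p)a_{i-1}$. If it is used, or if $\phi(e_i)=0$, then $\phi(e_{i+1})\ne0$. These two events are disjoint, and if neither occurs then $\phi(e_{i+1})=0$ with probability $p/2$. Therefore
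\[ a_{i+1}=\tfrac p2\big(1-a_i-(1-p)a_{i-1}\big). \]
The constant solution is $a(p)=p/(2+2p-p^2)$. Since $\frac p2(2-p)\le\frac12$, we have $|a_i-a(p)|\le2^{-\lfloor i/2\rfloor}$. A given cycle edge has index $i$ with probability at most $1/L$. Thus every edge is zero with probability at most
\[ \frac23\Big(\frac1L\sum_{t=1}^La(t/L)+\frac4L\Big). \]
As $L\to\infty$, this tends to
\[ \frac23\int_0^1a(p)\,dp=\frac{\ln(2+\sqrt3)}{3\sqrt3}-\frac13\ln\frac32<0.119.\qedhere \]
\end{proof}

\subsection{Completing the Proof}

Take $\phi$ from Lemma~\ref{sweep}, and let $U=\{v:\partial\phi(v)\ne0\}$. If $T$ is a connected subgraph containing $U$, then we can make $\phi$ a flow by changing it only on $T$. As $0.12+\frac1{200}=\frac18$, it suffices to choose $T$ so that it accounts for at most $m/200$ edges of $G$ on average. In both proofs below we fix a large integer $R$, then a small $\eta$, and then a large $k_0$.

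\begin{proof}[Proof of Theorem~\ref{better}(a)]
Take $H$ from Lemma~\ref{cubic}; its flows restrict to flows of $G$. Let $A$ be a maximal set of vertices of $H$ at pairwise distance greater than $2R$. The balls of radius $R$ around them are disjoint and have at least $2^R$ vertices each, so $|A|\le2m/2^R$. Every vertex is within distance $2R$ of $A$. We can therefore connect $A$ by $|A|-1$ paths of length at most $4R+1$, and attach each vertex of $U$ by a path of length at most $2R$. The expected number of edges used is at most
\[ 2m\big((4R+1)2^{-R}+2R\eta\big)\le m/200.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}(a)]
Let $H$ be the cubic graph of which $G$ is a subdivision, and let $w(e)$ be the length of the path replacing $e$. We use the following bound for Steiner trees~\cite{GW}: if $x\ge0$ has sum at least $1$ on every cut which separates two vertices of $U$, then some tree containing $U$ has weight at most $2\sum_ew(e)x(e)$.

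Let $x(e)$ be $1/R$ plus the number of vertices of $U$ within distance $R$ of an end of $e$. Cuts with at least $R$ edges satisfy the condition. For a smaller cut separating two vertices of $U$, one side induces a forest. As $H$ is cubic, this side has fewer than $R$ vertices, so some edge of the cut has $x(e)\ge1$. Hence there is a tree containing $U$ whose expected weight is at most $2(1/R+2^{R+2}\eta)m\le m/200$.
\end{proof}

\section{Future Work}

Conjecture~\ref{conj} remains open, with $\frac{49}{60}\le h(2,3)\le\frac56$. The loss in Theorem~\ref{two}(c) occurs entirely on $M_1\cap M_2$. The same proof would give $\frac56$ if the flow $g$ could be chosen with $|g|\le4$ and $\mathbb{E}|g|=2$ on this set, keeping the bounds on $Q$ and $N$.

Our value of $k_0$ is large, although the tripod examples are excluded already by forbidding triangles. Every 3-flow of the Petersen graph has at least two zeros, which suggests the following.

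\begin{problem}
Does every triangle-free 3-edge-connected graph have a 3-flow with support of size at least $\frac{13}{15}m$?
\end{problem}

\end{document}
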